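\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}}
{\theoremstyle{remark}
\newtheorem{remark}{Remark}}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of a rate of convergence for the number of zeros of random trigonometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a rescaled random trigonometric polynomial with $m$ i.i.d.\ pairs of coefficients. Coutin and Peralta proved that, under a fourth moment assumption, the law of its number of zeros approaches that of the Gaussian process $G$ with sinc covariance at the rate $m^{-\theta}$, $\theta<1/24$, in the Fortet--Mourier distance. We give an elementary proof, which yields the rate $m^{-1/8}$ in total variation and needs only three moments. First, we apply Lindeberg's method to the Taylor coefficients of the polynomial, in order to compare it with $G$ in $C^1$. Then, we use that the number of zeros is constant on a $C^1$ ball around $G$ whose radius is rarely small.
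\end{abstract}

\maketitle

\section{Introduction}

The study of the real zeros of random polynomials goes back to Littlewood and Offord \cite{LO}, Kac \cite{Kac}, and Erd\H{o}s and Offord \cite{EO}. For trigonometric polynomials with Gaussian coefficients, Dunnage \cite{Dun} found that the mean number of real zeros grows linearly with the degree, and Flasche \cite{Fla} obtained the same asymptotics for general i.i.d.\ coefficients.

This note concerns the polynomials
\begin{equation}\label{pol}
X_m(t)=\frac1{\sqrt m}\sum_{r=0}^{m-1}\left[x_r\cos\left(\frac{\pi rt}{m}\right)+y_r\sin\left(\frac{\pi rt}{m}\right)\right],\qquad m\ge1,
\end{equation}
where the vectors $(x_r,y_r)$ are i.i.d., centered, and have identity covariance matrix. Let $G$ be the centered stationary Gaussian process with covariance $\sin(\pi t)/(\pi t)$ at lag $t$, and let $N(f)$ be the number of zeros of a function $f$ in a fixed interval $[a,b]$. The convergence in law of $N(X_m)$ to $N(G)$ was proved by Aza\"{\i}s et al.\ \cite{ADLNP} for coefficients with a smooth density, and by Iksanov, Kabluchko and Marynych \cite{IKM} in general.

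The first rate is due to Coutin and Peralta \cite[Theorem 2.2]{CP}. They showed that, for every $0<\theta<1/24$ and every $1$-Lipschitz function $F:\R\to[-1,1]$,
\begin{equation}\label{CP}
\big|\E F(N(X_m))-\E F(N(G))\big|\le C_\theta\,\E\big(|x_0|^4+|y_0|^4\big)\,m^{-\theta},
\end{equation}
with $C_\theta$ independent of $F$ and of the law of the coefficients. Their proof writes $X_m$ as the image of a random walk. It extends the quantitative Donsker theorem of \cite{CD}, which rests on Stein's method and Malliavin calculus, to locally Lipschitz functionals. It then approximates $N$ by such functionals through a two-parameter regularization of Kac's counting formula. Their recent work on nodal lengths \cite{CP2} follows the same scheme.

Our aim is to prove \eqref{CP} without these tools. Two observations suffice.
\begin{enumerate}
\item Take suitably weighted Taylor coefficients as coordinates. Then every summand in \eqref{pol} is small in $\ell^1$, while the $\ell^\infty$ norm already controls the $C^1$ norm. For this pair of norms, Lindeberg's replacement argument has constants that do not depend on the dimension.
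\item That argument applies to the indicator of any set, at the price of enlarging the set by $\delta$. Hence $N$ need not be regularized. It is enough to know that, with probability $1-O(\delta)$, no perturbation of $G$ of size less than $\delta$ changes its number of zeros.
\end{enumerate}
The two errors are of order $\delta^{-3}m^{-1/2}$ and $\delta$. Balancing them gives the rate $m^{-1/8}$ in total variation (Theorem \ref{main}), which implies \eqref{CP}. A tail estimate then covers unbounded test functions when the coefficients have a bounded density (Theorem \ref{regular}).

The ingredients are classical, and what we contribute is the choice of coordinates and the resulting shortcut. Using Lindeberg's method \cite{Lin} to compare the probabilities of a set and of its enlargement is the idea of Yurinskii \cite{Yur}; see \cite[Chapter 10]{Pol}, and \cite{CMU} for $\ell^p$ norms. Barbour, Ross and Zheng \cite{BRZ} give bounds of this form for processes. Replacement arguments were applied to local statistics of roots by Tao and Vu \cite{TV} and by Nguyen and Vu \cite{NV}. The continuity of $N$ at functions with simple zeros underlies \cite{IKM}, and quantitative stability of zeros is central in \cite{NS,NZ}. The quantity $\A_f$ of Section \ref{sec-zeros} is taken, up to normalization, from \cite{CP}, where a bound $C_\theta\delta^\theta$, $\theta<1$, plays the role of our Lemma \ref{small}. Both are quantitative forms of Bulinskaya's lemma \cite{Bul}. Everything we need is proved below.

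Section \ref{sec-frame} fixes the notation and states the results. Section \ref{sec-proc}, with Appendix \ref{app-lind}, compares $X_m$ and $G$ as processes. Section \ref{sec-zeros}, with Appendix \ref{app-stab}, contains the estimates on zeros. Sections \ref{sec-main} and \ref{sec-reg} conclude in the general and in the regular case.

\section{Framework and main results}\label{sec-frame}

Throughout, $a<b$ are fixed. The letter $C$ stands for positive constants that depend only on $a$ and $b$ and may change from line to line.

\subsection{Random trigonometric polynomials}

Put $w_r=x_r+iy_r$ and assume that
\[
\beta:=\E|w_0|^3<\infty .
\]
Since $\E|w_0|^2=2$, we have $\beta\ge1$. Let $B=B^1+iB^2$, where $B^1,B^2$ are independent standard Brownian motions, independent of the coefficients. As in \cite{CP}, we write
\begin{equation}\label{rep}
X_m(t)=\frac1{\sqrt m}\sum_{r=0}^{m-1}\Re\big[w_re^{-i\pi tr/m}\big],
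\qquad
G(t)=\Re\int_0^1e^{-i\pi tu}\,dB_u .
\end{equation}
The process $G$ has the required covariance, and we use its version with analytic paths (see \eqref{series}). Both processes are regarded as random elements of $C^1=C^1([a,b],\R)$, with the norm $\|f\|=\max(\|f\|_\infty,\|\dot f\|_\infty)$.

\subsection{Convergence rates}

For a subset $U$ of a normed space, let $U^\delta$ be the open set of points at distance less than $\delta$ from $U$. The first result is a Prokhorov-type bound for the processes.

\begin{theorem}\label{proc}
For every Borel set $U\subset C^1$, every $m\ge1$ and every $0<\delta\le1$,
\[
\P(X_m\in U)\le\P(G\in U^\delta)+\frac{C\beta}{\delta^3\sqrt m}.
\]
\end{theorem}

For $f\in C^1$, let $N(f)=\#\{t\in[a,b]:f(t)=0\}$, which takes values in $\overline{\mathbb N}=\{0,1,\dots,\infty\}$. The map $N$ is Borel, since each set $\{N\ge k\}$ is a countable union of closed sets. Our main result is the following.

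\begin{theorem}\label{main}
For every $m\ge1$,
\begin{equation}\label{TV}
\sup_{D\subset\overline{\mathbb N}}\big|\P(N(X_m)\in D)-\P(N(G)\in D)\big|\le C\beta^{1/4}m^{-1/8}.
\end{equation}
In particular, \eqref{CP} holds for all $0<\theta\le1/8$ and all functions $F:\overline{\mathbb N}\to[-1,1]$, with a constant depending only on $a$ and $b$.
\end{theorem}

The event $\{X_m\equiv0\}$ may have positive probability, and the value given to $F(\infty)$ plays no role. For unbounded test functions this event has to be excluded, which the next assumption does.

\begin{hyp}\label{H}
The random variable $x_0$ has a density bounded by a constant $M\ge2$.
\end{hyp}

\begin{theorem}\label{regular}
Under Hypothesis \ref{H}, for every $m\ge1$ and every $1$-Lipschitz function $F:\R\to\R$,
\[
\big|\E F(N(X_m))-\E F(N(G))\big|\le C\beta^{1/4}m^{-1/8}\ln(Mm).
\]
\end{theorem}

\begin{remark}
In the regular case of \cite[Theorem 2.3]{CP}, the coefficients have a smooth density $\rho=e^{-\Psi}$ which satisfies, among other conditions, $\int|\Psi'|\rho<\infty$. Since $\sup\rho\le\int|\rho'|=\int|\Psi'|\rho$, Hypothesis \ref{H} holds. Theorem \ref{regular} therefore gives the rate $m^{-\theta}$ in that case for all $\theta<1/8$. The constant depends on $\rho$ through $\ln M$. The constants in the proof of \cite[Theorem 2.3]{CP} also depend on $\rho$.
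\end{remark}

\section{Rate of convergence of the polynomials}\label{sec-proc}

\subsection{Link with sums of independent vectors}

Let $e_k(t)=(2\pi t)^k/k!$ for $k\ge0$, and note that $\Lambda:=\sum_k\|e_k\|$ is finite. Inserting the expansion $e^{-i\pi tu}=\sum_k(-iu/2)^ke_k(t)$ in \eqref{rep}, we get
\begin{equation}\label{series}
X_m=\sum_{k\ge0}s_ke_k,\qquad G=\sum_{k\ge0}g_ke_k,
\end{equation}
where
\[
s_k=\frac1{\sqrt m}\sum_{r=0}^{m-1}\Re\Big[w_r\Big(\frac{-ir}{2m}\Big)^k\Big],
\qquad
g_k=\Re\int_0^1\Big(\frac{-iu}{2}\Big)^kdB_u .
\]
Both $s_k$ and $g_k$ are centered with variance at most $4^{-k}$. In particular $\sum_k|g_k|<\infty$ almost surely, so the second series defines an analytic version of $G$.

Let $s_k'$ be defined like $s_k$, with $w_r$ replaced by $w_r'=\sqrt m\,(B_{(r+1)/m}-B_{r/m})$. The real and imaginary parts of the $w'_r$ are independent standard Gaussian variables. Set $S=(s_k)_{0\le k<m}$ and $S'=(s'_k)_{0\le k<m}$. Define $\Theta:\R^m\to C^1$ by $\Theta z=\sum_{k<m}z_ke_k$, so that $\|\Theta z\|\le\Lambda|z|_\infty$.

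\begin{lemma}\label{trunc}
We have $\E\|X_m-\Theta S\|\le\Lambda/m$ and $\E\|G-\Theta S'\|\le\Lambda/m$.
\end{lemma}

\begin{proof}
Each difference has the form $\sum_k\Delta_ke_k$, and it suffices to check that $\E|\Delta_k|\le1/m$ for all $k$. If $k\ge m$, then $\Delta_k$ is $s_k$ or $g_k$, so $\E|\Delta_k|\le2^{-k}\le1/m$. If $k<m$, then $\Delta_k$ is $0$ or
\[
g_k-s_k'=\Re\int_0^1(-i)^k\Big[\Big(\frac u2\Big)^k-\Big(\frac{\lfloor mu\rfloor}{2m}\Big)^k\Big]dB_u .
\]
The integrand has modulus at most $k2^{-k}/m\le1/m$, and It\^o's isometry gives the claim.
\end{proof}

\subsection{Lindeberg's method in the maximum norm}

Subsets of $\R^d$ are enlarged with respect to $|z|_\infty=\max_k|z_k|$, and we write $|z|_1=\sum_k|z_k|$. The next lemma is proved in Appendix \ref{app-lind}.

\begin{lemma}\label{lind}
Let $V_r,V_r'$, $0\le r<m$, be independent random vectors in $\R^d$ with finite third moments. Assume that $V_r$ and $V'_r$ have the same mean and covariance matrix for each $r$. Then, for every Borel set $K\subset\R^d$ and every $\varepsilon>0$,
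\[
\P\Big(\sum_rV_r\in K\Big)\le\P\Big(\sum_rV_r'\in K^{2\varepsilon}\Big)+\frac{c}{\varepsilon^3}\sum_r\E\big(|V_r|_1^3+|V_r'|_1^3\big),
\]
where $c$ is an absolute constant.
\end{lemma}

\subsubsection*{Proof of Theorem \ref{proc}}

We have $S=\sum_rV_r$ and $S'=\sum_rV_r'$, where
\[
V_r=\frac1{\sqrt m}\Big(\Re\Big[w_r\Big(\frac{-ir}{2m}\Big)^k\Big]\Big)_{0\le k<m}
\]
and $V_r'$ is the image of $w_r'$ under the same real linear map. Thus $V_r$ and $V_r'$ have the same mean and covariance matrix. Summing a geometric series gives $|V_r|_1\le2|w_r|/\sqrt m$, and likewise for $V'_r$. Hence
\[
\sum_r\E\big(|V_r|_1^3+|V_r'|_1^3\big)\le C\beta/\sqrt m .
\]

Take $K=\Theta^{-1}(U^{\delta/3})$ and $\varepsilon=\delta/(6\Lambda)$, so that $\Theta(K^{2\varepsilon})\subset U^{2\delta/3}$. Then
\begin{align*}
\P(X_m\in U)&\le\P(S\in K)+\frac{3\Lambda}{m\delta},\\
\P(S\in K)&\le\P(\Theta S'\in U^{2\delta/3})+\frac{C\beta}{\delta^3\sqrt m},\\
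\P(\Theta S'\in U^{2\delta/3})&\le\P(G\in U^\delta)+\frac{3\Lambda}{m\delta}.
\end{align*}
The second line is Lemma \ref{lind}, and the other two follow from Lemma \ref{trunc} and Markov's inequality. Since $1/(m\delta)\le\beta/(\delta^3\sqrt m)$, the theorem follows. \qed

\section{Rate of convergence of the number of zeros}\label{sec-zeros}

Fix $D\subset\overline{\mathbb N}$ and $0<\delta\le1$, and let $U=\{f\in C^1:N(f)\in D\}$. We split
\begin{equation}\label{split}
\P(N(X_m)\in D)-\P(N(G)\in D)=I_1+I_2,
\end{equation}
where
\[
I_1=\P(X_m\in U)-\P(G\in U^\delta),\qquad I_2=\P(G\in U^\delta\setminus U).
\]
The term $I_1$ is bounded by Theorem \ref{proc}, and $I_2$ involves only the Gaussian process.

\subsection{Estimation of $I_2$}

For $f\in C^1$, set
\[
\A_f=\min\Big\{|f(a)|,\ |f(b)|,\ \min_{t\in[a,b]}\max\big(|f(t)|,|\dot f(t)|\big)\Big\}.
\]
The following deterministic fact is proved in Appendix \ref{app-stab}.

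\begin{lemma}\label{stab}
If $f,g\in C^1$ and $\|f-g\|<\delta<\A_g$, then $N(f)=N(g)$.
\end{lemma}

If $G\in U^\delta\setminus U$, some function at distance less than $\delta$ from $G$ has a different number of zeros. Therefore
\begin{equation}\label{I2}
I_2\le\P(\A_G\le\delta).
\end{equation}

\begin{lemma}\label{small}
For $0<\delta\le1$, we have $\P(\A_G\le\delta)\le C\delta$.
\end{lemma}

\begin{proof}
Put $R=\max(|G|,|\dot G|)$ and
\[
L=\int_a^b\big(|\dot G(t)|+|\ddot G(t)|\big)\mathbf 1_{\{R(t)\le2\delta\}}\,dt .
\]
The function $R$ is Lipschitz on $[a,b]$, with $|\dot R|\le|\dot G|+|\ddot G|$ almost everywhere. Suppose that $\A_G\le\delta$ while $|G(a)|$ and $|G(b)|$ exceed $2\delta$. Then $R$ starts above $2\delta$ and reaches $\delta$. On some subinterval it goes from $2\delta$ to $\delta$ without exceeding $2\delta$, so $L\ge\delta$. Since $G(a)$ and $G(b)$ are standard Gaussian, Markov's inequality gives
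\[
\P(\A_G\le\delta)\le C\delta+\E(L)/\delta .
\]
Differentiating the covariance shows that $G(t)$, $\dot G(t)$ and $Z(t)=\ddot G(t)+\frac{\pi^2}3G(t)$ are uncorrelated, hence independent, and that $\dot G(t)$ has variance $\pi^2/3$. On $\{R(t)\le2\delta\}$ we have $|\dot G(t)|+|\ddot G(t)|\le C+|Z(t)|$. By stationarity,
\[
\E(L)\le(b-a)\big(C+\E|Z(a)|\big)\,\P\big(|G(a)|\le2\delta\big)\,\P\big(|\dot G(a)|\le2\delta\big)\le C\delta^2. \qedhere
\]
\end{proof}

\subsection{Estimation of the tails in the regular case}

The next lemma is needed only for Theorem \ref{regular}. The interpolation argument is a standard one; see \cite[Chapter 3]{AW} and \cite{Fla}.

\begin{lemma}\label{tail}
Under Hypothesis \ref{H}, for all $k,m\ge1$,
\[
\P(N(X_m)\ge k)+\P(N(G)\ge k)\le CMm\,2^{-k}.
\]
\end{lemma}

\begin{proof}
If a smooth function $f$ has at least $k$ zeros in $[a,b]$, the remainder formula for Lagrange interpolation at $k$ of them gives
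\begin{equation}\label{lagr}
|f(a)|\le\frac{(b-a)^k}{k!}\|f^{(k)}\|_\infty\le C(4\pi)^{-k}\|f^{(k)}\|_\infty .
\end{equation}

The term $r=0$ of \eqref{pol} is the constant $x_0/\sqrt m$. Hence $\|X_m^{(k)}\|_\infty\le\pi^kY$, where $Y=m^{-1/2}\sum_{r=1}^{m-1}|w_r|$ satisfies $\E Y\le\sqrt{2m}$. Moreover, given $w_1,\dots,w_{m-1}$, the variable $X_m(a)$ has a density bounded by $M\sqrt m$. So, by \eqref{lagr},
\[
\P(N(X_m)\ge k)\le\P\big(|X_m(a)|\le C4^{-k}Y\big)\le CMm\,4^{-k}.
\]

Next, $G^{(j)}(t)$ has variance $\int_0^1(\pi u)^{2j}du\le\pi^{2j}$. It follows that
\[
\E\|G^{(k)}\|_\infty\le\E|G^{(k)}(a)|+\int_a^b\E|G^{(k+1)}(t)|\,dt\le C\pi^k.
\]
By \eqref{lagr} and Markov's inequality,
\[
\P(N(G)\ge k)\le\P\big(|G(a)|\le2^{-k}\big)+\P\big(C(4\pi)^{-k}\|G^{(k)}\|_\infty>2^{-k}\big)\le C2^{-k}. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

Let $\delta=\beta^{1/4}m^{-1/8}$. We may assume that $\delta\le1$, since otherwise \eqref{TV} is trivial. By \eqref{split}, Theorem \ref{proc}, \eqref{I2} and Lemma \ref{small},
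\[
\P(N(X_m)\in D)-\P(N(G)\in D)\le\frac{C\beta}{\delta^3\sqrt m}+C\delta\le C\beta^{1/4}m^{-1/8}.
\]
The same bound for the complement of $D$ completes the proof of \eqref{TV}.

If $|F|\le1$, the left-hand side of \eqref{CP} is at most twice that of \eqref{TV}. Finally, $\mu=\E(|x_0|^4+|y_0|^4)$ is at least $2$ and $\E|w_0|^4\le2\mu$, so that $\beta^{1/4}\le(2\mu)^{3/16}\le\mu$. This gives \eqref{CP} for all $\theta\le1/8$. \qed

\section{Proof of Theorem \ref{regular}}\label{sec-reg}

By Lemma \ref{tail}, both numbers of zeros are integrable. For an integer $j\ge0$, write $F(j)=F(0)+\sum_{k\ge1}(F(k)-F(k-1))\mathbf 1_{\{j\ge k\}}$. Since $F$ is $1$-Lipschitz,
\[
\big|\E F(N(X_m))-\E F(N(G))\big|\le\sum_{k\ge1}\big|\P(N(X_m)\ge k)-\P(N(G)\ge k)\big| .
\]
Let $n=\lceil\log_2(Mm^2)\rceil$. We use \eqref{TV} for $k\le n$ and Lemma \ref{tail} for $k>n$. The sum is then at most
\[
Cn\beta^{1/4}m^{-1/8}+CMm\,2^{-n}\le C\beta^{1/4}m^{-1/8}\ln(Mm),
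\]
as claimed. \qed

\appendix

\section{Around Lindeberg's method}\label{app-lind}

\begin{proof}[Proof of Lemma \ref{lind}]
Fix a smooth probability density $\kappa$ supported in $(-1,1)$, and set
\[
p(z)=\prod_{k=1}^d\frac1\varepsilon\kappa\Big(\frac{z_k}\varepsilon\Big),\qquad\varphi=\mathbf 1_{K^\varepsilon}*p .
\]
Then $\mathbf 1_K\le\varphi\le\mathbf 1_{K^{2\varepsilon}}$. A third-order partial derivative of $p$ affects at most three factors, and the remaining factors integrate to $1$. Its $L^1$ norm is therefore at most $c\varepsilon^{-3}$, with $c$ depending only on $\kappa$. Thus every third-order partial derivative of $\varphi$ is bounded by $c\varepsilon^{-3}$, and Taylor's formula gives
\begin{equation}\label{taylor}
\Big|\varphi(z+h)-\varphi(z)-\nabla\varphi(z)\cdot h-\tfrac12\,h\cdot\nabla^2\varphi(z)h\Big|\le c\varepsilon^{-3}|h|_1^3 .
\end{equation}
Let $W_r=\sum_{j<r}V_j'+\sum_{j>r}V_j$, which is independent of $(V_r,V_r')$. By telescoping,
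\[
\E\varphi\Big(\sum_rV_r\Big)-\E\varphi\Big(\sum_rV_r'\Big)=\sum_r\E\big[\varphi(W_r+V_r)-\varphi(W_r+V_r')\big].
\]
Apply \eqref{taylor} at $z=W_r$ with $h=V_r$ and with $h=V_r'$. The terms of order at most two have equal expectations. Hence the $r$-th summand is at most $c\varepsilon^{-3}\E(|V_r|_1^3+|V_r'|_1^3)$.
\end{proof}

\section{Stability of the number of zeros}\label{app-stab}

\begin{proof}[Proof of Lemma \ref{stab}]
Neither $f$ nor $g$ vanishes outside $O=\{t\in[a,b]:|g(t)|<\delta\}$. Since $|g(a)|,|g(b)|>\delta$, the set $O$ is a disjoint union of open intervals $(s,t)$ with $|g(s)|=|g(t)|=\delta$. On each $[s,t]$ we have $|g|\le\delta<\A_g$, and hence $|\dot g|>\delta$. So $\dot g$ and $\dot f$ do not vanish there, and both functions are strictly monotone on $[s,t]$. In particular $g(s)=-g(t)$. As $f$ has the sign of $g$ at $s$ and at $t$, each of $f$ and $g$ has exactly one zero in $(s,t)$. Both $N(f)$ and $N(g)$ thus equal the number of these intervals.
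\end{proof}

\end{document}
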